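\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\reu}{\mathbb{R}^{n+1}_+}
\newcommand{\Bb}{{\bf B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\bk}{\bar k}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
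\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The Dirichlet problem with singular drift]{A necessary and sufficient
condition for $L^p$ solvability of the Dirichlet problem with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\dv(A\nabla)+\Bb\cdot\nabla$ in an open set with Ahlfors-David regular
boundary, where $A$ is real and elliptic and $|\Bb|\lesssim\dist(\cdot,\pom)^{-1}$.
We characterize the operators for which solutions are H\"older continuous at
the boundary and the Dirichlet problem is solvable in some $L^p$, $p<\infty$.
The condition is the existence of flows of bounded cost, the cost being an
explicit convex functional formed from $A$ and $\Bb$. No connectivity,
smallness or Carleson condition is assumed. We then use the criterion to extend
the Kenig-Pipher and Hofmann-Kenig-Mayboroda-Pipher theorems to drifts which
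are of full strength at every scale. For slowly varying drifts on uniformly
rectifiable boundaries we obtain a sharp threshold on the normal component of
the drift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, background, and statement of results}\label{S1}

The subject of this paper is the operator
\begin{equation}\label{Ldef}
Lu=-\dv(A\nabla u)+\Bb\cdot\nabla u,
\end{equation}
in an open set $\om\subset\ree$, $n\ge2$, whose boundary is Ahlfors-David
regular (ADR). We always suppose that $\om$ is bounded or that $\pom$ is
unbounded. The coefficients are real and measurable, $A$ need not be symmetric,
and with $\delta(X)=\dist(X,\pom)$,
\begin{equation}\label{basic}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad \|A\|_\infty\le\lambda^{-1},\qquad
|\Bb|\le M/\delta .
\end{equation}
The constant $M$ is arbitrary.

Two properties of $L$ will concern us; both are defined in Section \ref{S2}.
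The first, denoted (H), is scale invariant H\"older decay near a portion of the
boundary on which a solution vanishes. It is automatic when $\Bb=0$, but it
fails for $-\Delta-t^{-1}\partial_t$ in the half-space. The second is
solvability of the Dirichlet problem $(D)_p$ for some finite $p$. Hofmann
\cite{H} proved that in a 1-sided chord-arc domain both properties pass from
$-\dv A\nabla$ to $L$ when $|\Bb|^2\delta\,dX$, in a Whitney supremum form, is
a Carleson measure. That hypothesis forces $\delta\Bb$ to be small at most
locations and scales. Our aim is to decide when the two properties hold under
\eqref{basic} alone.

For a function $g\ge0$ and a vector field $V$, define the \emph{cost}
\begin{equation}\label{cost}
\cost(g,V):=\iint_\om\frac{|A^T\nabla g+g\Bb-V|^2}{g}\,dY,
\end{equation}
where $0/0=0$ and $a/0=\infty$ for $a>0$. Put $W_X:=B(X,\delta(X)/2)$.

\begin{theorem}\label{T1}
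Under \eqref{basic}, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ satisfies {\rm(H)}, and $(D)_p$ is solvable for some $p<\infty$.
\item[(b)] There is $K<\infty$ such that for each $X\in\om$, with
$r=\delta(X)$, one can find $g\in W^{1,2}_{loc}(\om)$ and
$V\in L^2_{loc}(\om,\ree)$, vanishing outside $B(X,Kr)$, for which
\begin{gather}
0\le g\le K\delta,\qquad \fint_{W_Y}|V|^2\le K^2\quad(Y\in\om),\label{b1}\\
-\dv V=\rho\ \text{ in }\om,\qquad 0\le\rho\le Kr^{-1}1_{W_X},\qquad
\iint\rho=r^n,\label{b2}\\
\cost(g,V)\le Kr^n.\label{b3}
\end{gather}
\end{enumerate}
The constants in each statement depend only on those in the other, and on
$n,\lambda,M$ and ADR.
\end{theorem}

Conditions \eqref{b1} and \eqref{b2} do not involve $L$. They describe a
bounded flow between a Whitney ball and the boundary. The operator enters only
through \eqref{b3}, which bounds the value of a convex minimization problem,
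and no equation has to be solved in order to verify it.

One may also read (b) as a converse to the theorem of \cite{H}. The function $g$
is an exact Green potential for the drift $\Bb_0=(V-A^T\nabla g)/g$, and
$\cost(g,V)=\iint|\Bb-\Bb_0|^2g$. Thus a Carleson type condition becomes
necessary as well as sufficient once such a drift $\Bb_0$ may be subtracted.

\begin{corollary}\label{C1}
If $L$ satisfies {\rm(a)}, $|\Bb_1|\lesssim1/\delta$, and $|\Bb_1|^2\delta\,dX$
is a Carleson measure, then $L+\Bb_1\cdot\nabla$ satisfies {\rm(a)}.
\end{corollary}

Indeed, the same pair $(g,V)$ serves, because
$\iint|\Bb_1|^2g\le K\iint_{B(X,Kr)}|\Bb_1|^2\delta\lesssim r^n$. This recovers
the main theorem of \cite{H}, apart from exterior domains.

The principal use of the criterion is for drifts which are not perturbations.
For $\Bb=0$ there are two classical families with solvable Dirichlet problem,
namely slowly varying coefficients \cite{KP} and transversally independent
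coefficients \cite{HKMP}. We extend both. Let
\begin{equation}\label{Ddef}
D(X):=\Big(\int_{\pom}|X-y|^{-n-1}\,d\sigma(y)\Big)^{-1}\approx\delta(X)
\end{equation}
be the regularized distance of David, Feneuil and Mayboroda (see \cite{DEM}).
In the next theorem the Carleson condition is imposed only on the
\emph{oscillation} of $D\Bb$.

\begin{theorem}\label{T2}
Suppose that $\pom$ is uniformly rectifiable, and that $\om$ satisfies the
corkscrew and weak local John conditions. Assume \eqref{basic}, and that $A$ and
$\beta:=D\Bb$ satisfy the weak DKP condition. The following are equivalent.
\begin{enumerate}
\item[(i)] $L$ satisfies {\rm(H)}, and $(D)_p$ is solvable for some $p<\infty$.
\item[(ii)] $L$ satisfies {\rm(H)}.
\item[(iii)] For some $\kappa>0$, the set
$S_\kappa:=\{A\nabla D\cdot\nabla D+\beta\cdot\nabla D<\kappa\}$ is a Carleson
set.
\end{enumerate}
\end{theorem}

So the tangential part of the drift may be as large as we please, and the normal
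part is subject to a single one-sided bound. The geometric hypotheses are those
which characterize solvability for the Laplacian \cite{AHMMT}. Applying the
theorem to $-\Delta$, we see that $\{|\nabla D|<c\}$ is a Carleson set for some
$c>0$. Hence (iii) holds for the Carleson drifts treated in the second theorem
of \cite{H}. It also follows that $-\dv(D^{-a}A\nabla)$ has property (i) exactly
when $a>-1$.

In $\reu=\{(x,t):t>0\}$, let $e=e_{n+1}$ and
$(e\otimes\beta)\xi=(\beta\cdot\xi)e$.

\begin{theorem}\label{T3}
Let $\om=\reu$, $A=A(x)$ and $\Bb=\beta(x)/t$, where $A$ is elliptic and $A$ and
$\beta$ are bounded and measurable.
\begin{enumerate}
\item If $L$ satisfies {\rm(H)}, then $(D)_p$ is solvable for some $p<\infty$.
\item {\rm(H)} holds if $A+e\otimes\beta$ is uniformly elliptic.
\item {\rm(H)} implies that $\essinf\,(Ae\cdot e+\beta\cdot e)>0$. The converse
is true if $Ae$ is parallel to $e$ almost everywhere.
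\end{enumerate}
\end{theorem}

For example, if $\beta$ is any bounded measurable field, then
$-\Delta+t^{-1}\beta(x)\cdot\nabla$ has both properties if and only if
$\essinf\beta_{n+1}>-1$.

\begin{remark}
Some structure is needed in Theorems \ref{T2} and \ref{T3}, since in general
(H) does not imply absolute continuity \cite{CFK,MP}. We leave two questions
open. We do not know whether the geometric hypotheses of Theorem \ref{T2} are
necessary when $\beta$ is large. Also, for general $A(x)$ our characterization
of (H), Proposition \ref{Ptheta}, is not a pointwise condition on the
coefficients.
\end{remark}

We turn to earlier work. Carleson drifts were treated in Lipschitz domains by
Hofmann and Lewis \cite{HL} and by Kenig and Pipher \cite{KP}, in 1-sided
chord-arc domains in \cite{H}, and in uniform domains with a doubling boundary
measure by Akman and Hofmann \cite{AH}. Feneuil and Poggi \cite{FP} handled
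Carleson drifts which come from a change in the principal part. Mayboroda and
Pacati \cite{MP} developed the potential theory of divergence free drifts
without a Carleson condition. Powers of the regularized distance appear as
weights in higher codimension, see \cite{DM}. For $\Bb=0$, the $A_\infty$
property has been characterized by estimates for whole classes of solutions
\cite{DKP,KKPT,BPTT}; see \cite{CHM} for the situation without connectivity. To
our knowledge, Theorem \ref{T1} is new even when $\Bb=0$.

Several ideas below are borrowed. Up to the choice of norm, \eqref{cost} is the
rate functional for the occupation density and current of a diffusion, which
goes back to Donsker and Varadhan \cite{DV}; see \cite{MNW}. The form of (b) is
modeled on Thomson's principle and on Lyons' criterion for transience \cite{Ly}.
Sufficiency uses Moser's logarithmic test function, and necessity uses Doob's
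$h$-transform. Comparison of the Green function with the distance as a route to
$A_\infty$ is due to Feneuil \cite{F}. We use the theorems of \cite{FLM} and
\cite{HKMP} for operators without drift, and do not reprove them.

\smallskip
\noindent{\bf Outline of the paper}. Section \ref{S2} fixes terminology and
lists the results we quote. In Section \ref{S3} we restate (a) as a growth
property of supersolutions. Theorem \ref{T1} is proved in Section \ref{S4},
Theorem \ref{T2} in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\section{Notation, definitions, and some known results}\label{S2}

Implicit constants depend only on the constants in the hypotheses at hand. We
write $\sigma=\mathcal H^n|_{\pom}$ and $\Delta(x,r)=B(x,r)\cap\pom$. ADR means
that $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<\diam\pom$. We set
\[
\Delta^N_X:=B(X,N\delta(X))\cap\pom,\qquad
N_*u(z):=\sup\{|u(Y)|:\ |Y-z|<10\delta(Y)\}.
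\]
The non-centered maximal operator of $(\pom,\sigma)$ is $\M$. By ADR and
Fubini's theorem, for $s\lesssim\diam\pom$ and any measurable $E$,
\begin{equation}\label{layer}
|E\cap\{\delta<s\}|\lesssim s\,\sigma(\{z\in\pom:\dist(z,E)<2s\}).
\end{equation}
The cutoff $\chi_s:=\min(1,(\delta/s-1)_+)$ will be used repeatedly.

Solutions, subsolutions and supersolutions of $L$ are continuous and belong to
$W^{1,2}_{loc}$. The formal adjoint is $L^*g=-\dv(A^T\nabla g+g\Bb)$. We use
freely the theory in \cite[Chapter 8]{GT}. On Whitney balls the Caccioppoli,
Moser, H\"older, Harnack and weak Harnack estimates hold with uniform constants.
On an open set $U\Subset\om$, $L$ satisfies the maximum principle, and $L$ and
$L^*$ have positivity preserving inverses with values in $W^{1,2}_0(U)$.

\begin{definition}
$L$ satisfies (H) if there are $C,\alpha>0$ with the following property. If
$x\in\pom$, and $v\le1$ is a subsolution in $\om\cap B(x,R)$ with
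$\limsup v\le0$ at each point of $\Delta(x,R)$, then
$v\le C(\delta/R)^\alpha$ in $\om\cap B(x,R/2)$.

$(D)_p$ is \emph{solvable} if each $f\in C_c(\pom)$ is the boundary value of a
bounded solution $u_f\in C(\overline\om)$, and
$\|N_*u_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$. Solutions with data in
$L^p$ are then obtained by density.
\end{definition}

\begin{definition}
We write $f\in CM(\om)$ if $f$ is bounded and
\[
\iint_{\om\cap B(x,R)}|f|^2\,\frac{dY}{\delta}\lesssim R^n,\qquad
x\in\pom,\ R>0.
\]
A set $S$ is a \emph{Carleson set} if $1_S\in CM(\om)$. A bounded function
$\beta$ satisfies the \emph{weak DKP condition} if $\beta=\bar\beta+\beta_1$,
where $\bar\beta$ is locally Lipschitz and
$\delta\nabla\bar\beta,\ \beta_1\in CM(\om)$.
\end{definition}

If $f\in CM(\om)$ and $\eps>0$, then $\{|f|>\eps\}$ is a Carleson set. By
Fubini's theorem, for each $j$ the function
\begin{equation}\label{fj}
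f^{(j)}(X):=\Big(\delta(X)^{-n-1}
\iint_{\om\cap B(X,j\delta(X))\cap\{\delta>\delta(X)/j\}}|f|^2\Big)^{1/2}
\end{equation}
also lies in $CM(\om)$. Therefore a set which is not Carleson contains points at
which $f^{(j)}$ is as small as we like.

A \emph{chord-arc domain} has ADR boundary, interior and exterior corkscrews,
and Harnack chains. Its boundary is uniformly rectifiable. Primes will denote
objects attached to a subdomain $\om'$. For operators without drift in such
domains we use the standard boundary estimates in \cite{K}. The geometric
hypotheses of Theorem \ref{T2}, defined in \cite{AHMMT}, enter only through the
first two of the following results.

\smallskip
\noindent(K1) \cite{AHMMT}. Under those hypotheses there is $\eta_0\in(0,1)$
such that every $X\in\om$ lies in a chord-arc domain $\om'\subset\om$, with
uniform constants, for which $\delta'(X)\ge\eta_0\delta(X)$,
$\diam\om'\lesssim\delta(X)$ and $\sigma(\pom\cap\pom')\ge\eta_0\delta(X)^n$.

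\smallskip
\noindent(K2) One has $|\nabla^jD|\lesssim\delta^{1-j}$, and if $\pom$ is
uniformly rectifiable then $\delta\nabla^2D\in CM(\om)$. This is what the proof
of \cite[Theorem 2.1]{DEM} gives in codimension one. There the derivatives of
the integral in \eqref{Ddef} are compared with those for a flat measure. The
error is a geometric sum of $\alpha$-numbers, which is Carleson by \cite{T}. For
a flat measure of codimension one, $D$ is affine on each side of the plane.

\smallskip
\noindent(K3) \cite{DJ,Se}. Harmonic measure of a chord-arc domain is in
$A_\infty$.

\smallskip
\noindent(K4) \cite[Theorem 1.12]{FLM}. Let $\om$ be chord-arc and let $B$ be a
ball centered on $\pom$. If $u$ is positive and harmonic in $2B\cap\om$ and
vanishes on $2B\cap\pom$, then
$\iint_{B\cap\om}|\nabla\log(u/D)|^2D\lesssim\sigma(B)$.

\smallskip
\noindent(K5) \cite{HKMP}. In $\reu$, the elliptic measure of $-\dv A(x)\nabla$
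is in $A_\infty(dx)$ for every real elliptic $A(x)$.

\smallskip
\noindent(K6) \cite[Theorem 3.1]{FKP}. Let $k\in A_\infty(\mathbb R^n)$, and let
$\bk(\cdot,t)$ be its convolution with $\pi^{-n/2}t^{-n}e^{-|x|^2/t^2}$. Then
$t\nabla_x\log\bk\in CM(\reu)$.

\section{Preliminaries: a growth property of supersolutions}\label{S3}

The following is a version of the criterion of Bennewitz and Lewis \cite{BL}
which does not presuppose that elliptic measure exists.

\begin{definition}
$L$ satisfies (S) if there are $K_0\ge10$ and $\eta,\gamma\in(0,1)$ for which
the following holds. Let $X\in\om$, $r=\delta(X)$, and let $F\subset\pom$ be
compact with $\sigma(F)\le\eta r^n$. If $u\ge0$ is a supersolution in
$\om\cap B(X,K_0r)$, and $\liminf u\ge1$ at each point of
$\Delta_X^{K_0}\setminus F$, then $u(X)\ge\gamma$. We write (S$_0$) for the same
statement with $F=\emptyset$.
\end{definition}

\begin{lemma}\label{LH}
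{\rm(S$_0$)} and {\rm(H)} are equivalent. They imply the maximum principle for
bounded subsolutions in any open $U\subset\om$. They also imply that $u_f$
exists and is unique for $f\in C_c(\pom)$, and that $u_f(Y)=\int f\,d\omega^Y$
for probability measures $\omega^Y$ with
\begin{equation}\label{tail}
\omega^Y(\pom\setminus B(Y,R))\lesssim(\delta(Y)/R)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Given (H), apply it to $1-u$ in the ball of radius $(K_0-1)r$ about a boundary
point nearest to $X$. For large $K_0$ this gives $u(X)\ge1/2$.

Conversely, let $v$ be as in (H), let $z\in\Delta(x,3R/4)$ and $s\le R/4$, and
put $m(s)=\sup_{\om\cap B(z,s)}v_+$. Applying (S$_0$) to $1-v/m(s)$ at the
points of $B(z,s/(K_0+1))$, we get $m(s/(K_0+1))\le(1-\gamma)m(s)$. Iteration
gives (H).

If $v$ is a bounded subsolution in $U$ with $\limsup v\le0$ on $\partial U$,
extend $(v-\eps)_+$ by zero and use (H) with $R\to\infty$. This is the maximum
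principle.

To construct $u_f$, extend $f$ to $C_c(\ree)$, and let $u_j$ be the solution
with data $f$ in the members $\om_j\Subset\om$ of a smooth exhaustion. Suppose
that $x\in\pom$ and $|f-f(x)|<\eps$ on $B(x,s)$. Then
$(\pm(u_j-f(x))-2\eps)_+$, extended by zero, is a subsolution in
$\om\cap B(x,s)$, and (H) applies to it. Hence a subsequence of $u_j$ converges
to a solution which attains the data continuously. Finally, \eqref{tail} and
$\omega^Y(\pom)=1$ follow from (H), applied to $1-u_f$ with $f$ a bump function
of radius comparable to $R$.
\end{proof}

The next lemma is a variant of results in \cite{BL,HLe}.

\begin{lemma}\label{LS}
{\rm(S)} is equivalent to statement {\rm(a)} of Theorem \ref{T1}. When they
hold, there is $c>0$ such that for all Borel sets $E$ and all $X,Y\in\om$,
\begin{equation}\label{upper}
\omega^Y(E)\lesssim\Big(\frac{\sigma(E)}{\delta(Y)^n}\Big)^{1/p},\qquad
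\omega^Y(\Delta^N_X)\le C_N\Big(\frac{\delta(X)}{|X-Y|}\Big)^{c}.
\end{equation}
\end{lemma}

\begin{proof}
Assume (S). By \eqref{tail} we may fix $N\ge10$ with
$\omega^Y(\Delta_Y^N)\ge1-\gamma/2$ for all $Y$. Given an open set
$O_0\subset\pom$ of finite measure and a small $\eta'>0$, put
\[
O_{j+1}=\{\M1_{O_j}>\eta'\},\qquad
U_j=\{Y\in\om:\dist(Y,\pom\setminus O_j)<N\delta(Y)\}.
\]
Then $O_j\subset O_{j+1}$ and $\sigma(O_j)\le C_1^j\sigma(O_0)$. Outside $U_j$
we have $\omega^Y(O_j)\ge1-\gamma/2$. If $Y\in U_{j+1}$ and $\eta'$ is small,
then $\sigma(O_j\cap\overline B(Y,K_0\delta(Y)))\le\eta\delta(Y)^n$, so (S)
gives $\omega^Y(O_j)\le1-\gamma$.

Let $f\in C_c(\pom)$ with $0\le f\le1_{O_0}$, and let
$\vartheta=(1-\gamma)/(1-\gamma/2)$. We claim that $u_f\le\vartheta^j$ in $U_j$.
This is clear for $j=0$. Suppose it holds for $j$. Since $f=0$ on
$\partial U_j\cap\pom$, the maximum principle gives
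$u_f(Y)\le\vartheta^j\omega^Y(O_j)/(1-\gamma/2)$ in $U_j$. The right side is at
most $\vartheta^{j+1}$ in $U_{j+1}$, which proves the claim.

Consequently $N_*(\omega^{\cdot}(O_0))\le\vartheta^j$ off $O_j$. If
$C_1\vartheta^{p_0}<1$, this is an estimate of restricted type $(p_0,p_0)$.
Interpolation with $L^\infty$ gives $(D)_p$ for $p>p_0$.

Now assume (a). Since $|u_f(Y)|\le N_*u_f$ on $\Delta^{10}_Y$, the first bound
in \eqref{upper} holds. The second follows from the first and \eqref{tail}. To
prove (S), fix $N$ with $\omega^X(\Delta_X^N)\ge3/4$. If $\eta$ is small, there
is $f\in C_c(\Delta_X^N\setminus F)$ with $0\le f\le1$ and $u_f(X)\ge1/2$. If
$K_0$ is large, then $u_f\le1/4$ outside $B(X,K_0r/2)$. So $u\ge u_f-1/4$ in
$\om\cap B(X,K_0r/2)$, and $u(X)\ge1/4$.
\end{proof}

\section{Proof of Theorem \ref{T1}: flows of bounded cost}\label{S4}

All hypotheses are invariant under dilation. When working at a point $X$ we
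shall therefore assume that $\delta(X)=1$.

\subsection{Sufficiency}

\begin{lemma}\label{Llog}
Let $u>0$ be a supersolution in an open set $U\subset\om$, and let $w=\log u$.
Let $0\le g\in W^{1,2}_{loc}\cap L^\infty_{loc}$ and $V\in L^2_{loc}$, and put
$E=A^T\nabla g+g\Bb-V$. Then for $\vp\in{\rm Lip}_c(U)$,
\[
\frac\lambda2\iint g\vp^2|\nabla w|^2\le\iint\vp^2\,V\cdot\nabla w
+C\iint\Big(\vp^2\frac{|E|^2}{g}+g|\nabla\vp|^2\Big).
\]
\end{lemma}

\begin{proof}
Testing with $g\vp^2/u$, we obtain
\[
\iint g\vp^2A\nabla w\cdot\nabla w\le\iint\vp^2(V+E)\cdot\nabla w
+2\iint g\vp\,A\nabla w\cdot\nabla\vp .
\]
Now use ellipticity and Cauchy's inequality.
\end{proof}

With $g=1$ and $V=0$ we get, whenever $B(Y,\delta(Y))\subset U$,
\begin{equation}\label{bloch}
\fint_{W_Y}|\nabla w|^2\lesssim\delta(Y)^{-2}.
\end{equation}
For later use, we prove sufficiency under weaker hypotheses than (b).

\begin{proposition}\label{Psuff}
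Let $K\ge10$ and $1<q\le2$. Suppose that for each $X$, after a dilation making
$\delta(X)=1$, there are $g$ and $V$ as in Lemma \ref{Llog}, vanishing outside
$B(X,K)$, with the following properties.
\begin{enumerate}
\item $\cost(g,V)\le K$.
\item $\iint_{\{\delta<s\}}(|V|+g/\delta)^q\le Ks$ for $0<s<1$.
\item $\rho:=-\dv V\in L^1(\om)$, $a:=\iint\rho\in[1/K,K]$, and
\[
\iint\rho\log u\le a\log\fint_{W_X}u+K
\]
for each supersolution $u$ in $\om\cap B(X,2K)$ which lies between two positive
constants.
\end{enumerate}
Then $L$ satisfies {\rm(S)}.
\end{proposition}

By Jensen's inequality, (3) holds for some $K$ whenever
$0\le\rho\lesssim1_{W_X}$ and $\iint\rho\approx1$. By \eqref{layer}, \eqref{b1}
implies (2) with $q=2$. So the proposition and Lemma \ref{LS} show that (b)
implies (a).

\begin{proof}
Let $u$ and $F$ be as in (S), with $K_0=2K$. For $0<\eps<1$ put
\[
w=\log\frac{\min(u,1)+\eps}{1+\eps}.
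\]
Then $e^w$ is a supersolution and $-\log(2/\eps)\le w\le0$. Moreover $w\to0$ at
the points of $\pom\cap\overline B(X,K)\setminus F$.

We apply Lemma \ref{Llog} with $\vp=\chi_s$; a further cutoff outside $B(X,K)$
has no effect. By (2), \eqref{layer} and H\"older's inequality,
$\iint g|\nabla\chi_s|^2\lesssim1$. Also
\[
\iint\chi_s^2\,V\cdot\nabla w=\iint\rho\chi_s^2w-\iint w\,V\cdot\nabla\chi_s^2 .
\]
Discarding the left side in the lemma, and using (1) and (2), we find that
\[
\iint\rho\chi_s^2w\ge-C-C\Big(\frac1s\iint_{B(X,K)\cap\{\delta<2s\}}|w|^{q'}
\Big)^{1/q'} .
\]
Outside any fixed neighborhood of $F$, $w$ tends to zero uniformly on the last
region of integration as $s\to0$. Using \eqref{layer}, and then shrinking the
neighborhood, we obtain
\[
\iint\rho w\ge-C-C\eta^{1/q'}\log(2/\eps).
\]
Fix $\eta$ so small that, by (3), $\fint_{W_X}e^w\gtrsim\sqrt\eps$. The weak
Harnack inequality gives $u(X)+\eps\ge c\sqrt\eps$. Take $\eps=c^2/4$.
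\end{proof}

\subsection{Necessity}

\begin{lemma}\label{Lent}
Let $U\Subset\om$, and let $G\in W^{1,2}_0(U)$ solve $L^*G=\rho$, with
$\rho\ge0$ bounded. If $h\in W^{1,2}(U)$ solves $Lh=0$ and $0<h\le1/2$, then
$\iint_UG|\nabla h|^2/h\lesssim\iint\rho$.
\end{lemma}

\begin{proof}
For $0<\eps<1/2$, the function $\Phi=-(h+\eps)\log(h+\eps)$ takes values in
$[0,1]$, and $L\Phi=A\nabla h\cdot\nabla h/(h+\eps)$. Let $v\in W_0^{1,2}(U)$
solve $Lv=\min(L\Phi,j)$. Then $v\le\Phi$, so
$\iint G\min(L\Phi,j)=\iint\rho v\le\iint\rho$. Let $j\to\infty$ and
$\eps\to0$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Fix $N$ so that $\omega^Y(\Delta_Y^N)\ge3/4$ for all $Y$.

\smallskip
\noindent{\bf Step 1: a level set}. For a large $K_1$, let
\[
F=\{z\in\Delta_X^{K_1}:\M\omega^X(z)\le K_1\},\qquad u(Y)=\omega^Y(F).
\]
By \eqref{tail}, \eqref{upper} and the weak type estimate for $\M$, we have
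$1-u(X)\lesssim K_1^{-\alpha}+K_1^{-1/p}$. Using Harnack's inequality, we fix
$K_1$ so that $u\ge3/4$ on $W_X$. Put
\[
U=\{u>1/2\},\qquad h=(u-1/2)_+ .
\]
By \eqref{upper}, $U\subset B(X,C)$. If $Y\in U$, then $\Delta^N_Y$ must meet
$F$, and therefore
\begin{equation}\label{dens}
\omega^X(\Delta_Y^N)\lesssim\delta(Y)^n,\qquad Y\in U.
\end{equation}

\smallskip
\noindent{\bf Step 2: the Green potential of $U$}. Let
$U_j=U\cap\{\delta>1/j\}$ for $j>2$. Let $G_j\in W_0^{1,2}(U_j)$ solve
$L^*G_j=1_{W_X}$, and extend it by zero. Then $G_j\ge0$, $G_j$ increases with
$j$, and $L^*G_j\le1_{W_X}$ in $\om$. We claim that $G_j\lesssim\delta$.

Fix $Y\in U$. Put $s=\delta(Y)\lesssim1$ and $B_1=B(Y,s/4)$, and let $\hat y$ be
a boundary point nearest to $Y$. Choose a smooth open set $\om_*\Subset\om$
containing $U_j\cup\overline{W_Y}$. Let $v\in W^{1,2}_0(\om_*)$ solve
$Lv=1_{B_1}$, and extend it by zero. Its maximum $m$ is attained on
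$\overline{B_1}$.

By (H) in $B(\hat y,s/2)$, we have $v\le m/2$ on a ball of radius comparable to
$s$ centered on the segment $[Y,\hat y]$. The function $m-v$ is a non-negative
supersolution in $\om\setminus\overline{B_1}$. A chain of weak Harnack
inequalities therefore gives $v\le(1-c)m$ on $\partial B(Y,s/3)$. Inside that
sphere $v\le(1-c)m+Cs^2$, and so $m\lesssim s^2$.

Since $\omega^Z(\Delta_Y^N)\gtrsim1$ on $\overline{B_1}$, the maximum principle
now gives $v(Z)\lesssim s^2\omega^Z(\Delta_Y^N)$ for all $Z$. The solution of
the same problem in $U_j$ is at most $v$. Hence, by duality, Harnack's
inequality and \eqref{dens},
\[
\iint_{B_1}G_j\le\iint_{W_X}v\lesssim s^{n+2}.
\]
Moser's estimate yields $G_j\lesssim s$ near $Y$, which proves the claim.

By Caccioppoli's inequality, $G_j$ converges weakly in $W^{1,2}_{loc}(\om)$ to a
function $G$ which vanishes off $U$ and satisfies
\begin{equation}\label{Gb}
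0\le G\lesssim\delta,\qquad \fint_{W_Y}|\nabla G|^2\lesssim1\quad(Y\in\om).
\end{equation}

\smallskip
\noindent{\bf Step 3: the flow}. Define
\[
J=A^T\nabla G+G\Bb,\qquad g=hG,\qquad V=hJ-GA\nabla h .
\]
The bounds \eqref{b1} follow from \eqref{Gb} and Caccioppoli's inequality for
$u$. Let $\vp\in C_0^\infty(\om)$. For large $j$ we have
$h\vp\in W_0^{1,2}(U_j)$, so
\[
\iint J\cdot\nabla(h\vp)=\iint_{W_X}h\vp .
\]
Next test $Lu=0$ with $G\vp$. Since $G$ and $J$ vanish a.e.\ off $U$, this gives
\[
\iint\big(\vp\,J\cdot\nabla h+GA\nabla h\cdot\nabla\vp\big)=0 .
\]
Subtracting, we find that $-\dv V=h1_{W_X}$. Here $1/4\le h\le1/2$ on $W_X$.
Finally,
\[
A^T\nabla g+g\Bb-V=G(A+A^T)\nabla h .
\]
So $\cost(g,V)\lesssim\iint_UG|\nabla h|^2/h\lesssim1$, by Lemma \ref{Lent} in
$U_j$ and monotone convergence. Dividing $g$ and $V$ by $\iint_{W_X}h$, we
obtain (b).
\end{proof}

\section{Slowly varying drifts: proof of Theorem \ref{T2}}\label{S5}

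It is trivial that (i) implies (ii).

\subsection{Necessity of the threshold}

\begin{lemma}\label{Lblow}
Let $L$ satisfy {\rm(H)}. Translate and dilate so that points $X_j\in\om$ are
moved to the origin and $\delta(X_j)$ becomes $1$, and denote the resulting
objects by a subscript $j$. Let $\ell$ be a non-constant affine function with
$\ell(0)>0$, and let $H=\{\ell>0\}$. Suppose that $\delta_j$ is bounded below on
each compact subset of $H$ for large $j$. Suppose also that $A_j\to A_0$ and
$\Bb_j\to\beta_0/\ell$ in $L^2_{loc}(H)$, with $A_0$ and $\beta_0$ constant.
Then
\[
A_0\nabla\ell\cdot\nabla\ell+\beta_0\cdot\nabla\ell>0 .
\]
\end{lemma}

\begin{proof}
Suppose not. Let $K_0$ and $\gamma$ be as in (S$_0$), and let
$R=\sup_{B(0,K_0+1)}\ell$. For the limit operator,
\[
L_\infty\log(R/\ell)
=-\ell^{-2}(A_0\nabla\ell\cdot\nabla\ell+\beta_0\cdot\nabla\ell)\ge0 .
\]
Fix $s\in(0,\ell(0))$ so small that $\Phi:=\log(R/\ell)/\log(R/s)$ satisfies
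$\Phi(0)<\gamma$. The set $U=B(0,K_0+1)\cap\{\ell>s\}$ is compactly contained in
$\om_j$ for large $j$. Let $v_j$ solve $L_jv_j=0$ in $U$ with data $\Phi$. Then
$0\le v_j\le1$, and $v_j=1$ on $\{\ell=s\}$. Extended by $1$, $v_j$ is a
supersolution in $\om_j\cap B(0,K_0)$, so $v_j(0)\ge\gamma$.

The $v_j$ are bounded in $W^{1,2}(U)$ and locally equicontinuous. A subsequence
therefore converges to the solution $v$ of $L_\infty v=0$ with data $\Phi$. But
$v(0)\le\Phi(0)<\gamma$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Write $A=\bar A+A_1$ and $\beta=\bar\beta+\beta_1$ as in the weak DKP condition.
By (K2),
\[
f:=\delta\big(|\nabla^2D|+|\nabla\bar A|+|\nabla\bar\beta|\big)+|A_1|+|\beta_1|
\in CM(\om).
\]
If (iii) fails, we can choose $X_j\in S_{1/j}$ with $f(X_j)+f^{(j)}(X_j)<1/j$.
Rescale as in Lemma \ref{Lblow}. Along a subsequence, $\delta_j$ and $D_j$
converge locally uniformly in $\ree$ to comparable functions $\delta_\infty$ and
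$D_\infty$.

Let $H$ be the component of $\{\delta_\infty>0\}$ which contains $0$. The
rescaled functions $f$ tend to zero in $L^2_{loc}(H)$. Hence $D_\infty$ agrees in
$H$ with an affine function $\ell$. After passing to a further subsequence,
$\nabla D_j$, $\bar A_j$ and $\bar\beta_j$ converge locally uniformly in $H$ to
constants $\nabla\ell$, $A_0$ and $\beta_0$. Since $\ell>0$ in $H$ and $\ell=0$
on $\partial H\ne\emptyset$, we have $H=\{\ell>0\}$. As $X_j\in S_{1/j}$, we get
$A_0\nabla\ell\cdot\nabla\ell+\beta_0\cdot\nabla\ell\le0$. This contradicts
Lemma \ref{Lblow}.
\end{proof}

\subsection{A flow which follows the distance function}

Fix $X$ with $\delta(X)=1$, and let $\om'$ be as in (K1). Note that
$\delta'\le\delta$ in $\om'$, and that
\begin{equation}\label{hered}
f\in CM(\om)\ \implies\ f\delta'/\delta\in CM(\om').
\end{equation}
To check this on $B(z,R)$ with $z\in\pom'$, suppose first that
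$\delta(z)\le2R$. Then the ball lies in a ball of radius $3R$ centered on
$\pom$, and $|f|^2\delta'/\delta^2\le|f|^2/\delta$. Otherwise
$|f|^2\delta'/\delta^2\lesssim1/R$ on the ball.

\begin{lemma}\label{Lray}
For each $a>0$, $(\delta'/\delta)^{a/2}\,\delta'\,\nabla\log(D'/D)\in CM(\om')$.
\end{lemma}

\begin{proof}
The function is bounded. Let $\mathcal N=\{Y\in\om':\delta'\le\delta/10\}$. If
$Y\in\mathcal N$, $z\in\pom'$ and $|Y-z|<2\delta'(Y)$, then
$\delta(z)\approx\delta(Y)$ and $|Y-z|<\delta(z)$. So for a ball $B$ of radius
$R$ centered on $\pom'$,
\begin{equation}\label{near}
\iint_{B\cap\mathcal N}\Big(\frac{\delta'}{\delta}\Big)^a\frac{dY}{\delta'}
\lesssim\int_{3B\cap\pom'}\iint_{|Y-z|<\delta(z)}
\frac{|Y-z|^{a-n-1}}{\delta(z)^a}\,dY\,d\sigma'(z)\lesssim R^n .
\end{equation}
This takes care of $\mathcal N$.

Choose $c_1>0$ so that $\{D'/D\le2c_1\}\subset\mathcal N$. Let $\zeta$ be a
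smooth function which equals $0$ below $c_1$ and $1$ above $2c_1$. Put
\[
P=\zeta(D'/D)\,(D\nabla D'-D'\nabla D).
\]
Then $|P|\lesssim\delta'$, and off $\mathcal N$ we have
$\delta'|\nabla\log(D'/D)|\approx|P|/\delta'$. It remains to show that
$P/\delta'\in CM(\om')$. For any unit vector $\nu$,
\[
\partial_\nu(D\partial_\nu D'-D'\partial_\nu D)
=D\partial_\nu^2D'-D'\partial_\nu^2D .
\]
Hence
\[
|\partial_\nu(P\cdot\nu)|\lesssim\Gamma
:=\delta'|\nabla^2D'|+\delta'|\nabla^2D|+1_{\{c_1\le D'/D\le2c_1\}} ,
\]
and $\Gamma\in CM(\om')$ by (K2), \eqref{hered} and \eqref{near}.

Let $Y\in\om'$ and $s=\delta'(Y)$. By the exterior corkscrew condition, the rays
from $Y$ with directions $\nu$ in a spherical cap of uniform size leave $\om'$
within distance $3s$. Now $P\to0$ at $\pom'$. Integrating along these rays and
averaging in $\nu$, we get
\[
|P(Y)|\lesssim\iint_{\om'\cap B(Y,3s)}\frac{\Gamma(Z)}{|Y-Z|^n}\,dZ
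\lesssim\Big(s\iint_{\om'\cap B(Y,3s)}\frac{\Gamma(Z)^2}{|Y-Z|^n}\,dZ
\Big)^{1/2}.
\]
In these integrals $\delta'(Y)\gtrsim\max(|Y-Z|,\delta'(Z))$. Therefore
\[
\iint_{B\cap\om'}\frac{|P|^2}{\delta'^{\,3}}
\lesssim\iint_{4B\cap\om'}\Gamma(Z)^2\int_0^\infty
\frac{d\tau}{\max(\tau,\delta'(Z))^2}\,dZ
\lesssim\iint_{4B\cap\om'}\frac{\Gamma^2}{\delta'}\lesssim R^n .\qedhere
\]
\end{proof}

Let $B_0=B(X,\eta_0/4)$, and let $G\in W^{1,2}_0(\om')$ solve
$-\Delta G=1_{B_0}$. Let $h$ be one half of the harmonic measure of
$\pom\cap\pom'$ in $\om'$. Then $|\nabla G|\lesssim G/\delta'$ and
$|\nabla h|\lesssim h/\delta'$.

By (K3), $h\approx1$ on $B_0$. Also $N'_*(G/\delta')$ is dominated by the maximal
function of the Poisson kernel of $\om'$ with pole $X$. So (K3) bounds it in
$L^q(\sigma')$ for some $q\in(1,2]$. By Fubini's theorem and Carleson's
embedding lemma,
\begin{equation}\label{emb}
\iint_{\{\delta'<s\}}(G/\delta')^q\lesssim s,\qquad
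\iint_{\om'}|f|^2\frac{G}{\delta'^{\,2}}\lesssim1\quad\text{for }f\in CM(\om').
\end{equation}
Since $h$ vanishes continuously on $\pom'\cap\om$, H\"older continuity at the
boundary gives $h\lesssim(\delta'/\delta)^a$ for some $a>0$. Define
\[
g_0=Gh,\qquad V_0=h\nabla G-G\nabla h,\qquad \phi=g_0/D,
\]
and extend these by zero to $\om$. If $\vp\in C_0^\infty(\om)$, then $h\vp$ and
$G\vp$ lie in $W_0^{1,2}(\om')$. As in Step 3 above, it follows that
$g_0\in W^{1,2}_{loc}(\om)$ and $-\dv V_0=h1_{B_0}$ in $\om$.

For fields vanishing off $\om'$, write $F_1\simeq F_2$ if
$\iint_{\om'}|F_1-F_2|^2/g_0\lesssim1$.

\begin{lemma}\label{Lgeo}
We have $V_0\simeq\nabla g_0\simeq\phi\nabla D$. Moreover $\phi f\simeq0$ for
every $f\in CM(\om)$.
\end{lemma}

\begin{proof}
Lemma \ref{Lent}, applied to the Laplacian in an exhaustion of $\om'$, shows
that $G\nabla h\simeq0$. Hence $V_0\simeq\nabla g_0$, and
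\[
\nabla g_0-\phi\nabla D\simeq g_0\nabla\log(G/D')+g_0\nabla\log(D'/D).
\]
By (K4) on small balls, and boundedness on the remaining region,
$\delta'\nabla\log(G/D')\in CM(\om')$. So the first term is $\simeq0$ by
\eqref{emb}. The second is $\simeq0$ by \eqref{emb}, Lemma \ref{Lray}, and the
bound $g_0\lesssim G(\delta'/\delta)^a$. The last assertion follows from
\eqref{hered} and \eqref{emb}.
\end{proof}

\subsection{Sufficiency of the threshold}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
Put $Z=\bar A^T\nabla D+\bar\beta$. It is bounded, and
$\delta\nabla Z\in CM(\om)$. The set $S=\{Z\cdot\nabla D<\kappa/2\}$ is contained
in $S_\kappa\cup\{|A_1|+|\beta_1|>c\kappa\}$, so it is a Carleson set. Off $S$ we
have $|\nabla D|^2\ge c_2$ for some $c_2>0$.

With $(\xi\otimes\xi')\nu=(\xi'\cdot\nu)\xi$, define
\[
\mu=\frac{\max(Z\cdot\nabla D,\kappa/2)}{\max(|\nabla D|^2,c_2)},\qquad
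T=\frac{Z\otimes\nabla D-\nabla D\otimes Z}{\mu\,\max(|\nabla D|^2,c_2)} .
\]
Then $\mu\approx1$, $T$ is bounded and antisymmetric, and
$\delta\nabla\mu,\ \delta\nabla T\in CM(\om)$. Moreover
\begin{equation}\label{alg}
Z/\mu=\nabla D+T\nabla D\qquad\text{off }S .
\end{equation}
We take
\[
g=g_0/\mu,\qquad V_i=(V_0)_i+\sum_j\partial_j(g_0T_{ij}).
\]
By antisymmetry, $-\dv V=h1_{B_0}$. Also $|V|+g/\delta\lesssim G/\delta'$. By
\eqref{emb}, conditions (2) and (3) of Proposition \ref{Psuff} hold. Finally, by
Lemma \ref{Lgeo} and \eqref{alg},
\[
A^T\nabla g+g\Bb\simeq\frac{A^T\nabla g_0+\phi\beta}{\mu}\simeq\frac{\phi Z}{\mu}
\simeq\phi(\nabla D+T\nabla D)\simeq V_0+T\nabla g_0\simeq V .
\]
Thus $\cost(g,V)\lesssim1$. Proposition \ref{Psuff} and Lemma \ref{LS} give (i).
\end{proof}

\section{Transversally independent drifts: proof of Theorem \ref{T3}}\label{S6}

We write $V=(V',V_{n+1})$ for vector fields, and
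$\langle V\rangle(Y)=(\fint_{W_Y}|V|^2)^{1/2}$. When a point $X=(x_0,1)$ has been
fixed, $\psi\in C_0^\infty(B(X,4))$ is a function with $0\le\psi\le1$ which
equals $1$ on $B(X,2)$.

\subsection{An auxiliary operator without drift}

Fix $\Lambda\ge0$ so large that
\[
\hat A:=A+e\otimes(\beta+\Lambda e)
\]
is uniformly elliptic. Let $G$ be the Green function with pole at infinity for
$-\dv\hat A\nabla$. Thus $G>0$, $G$ vanishes on the boundary, and
$J:=\hat A^T\nabla G$ is divergence free. By (K5) there is $k\in A_\infty$ such
that, with $\bk$ as in (K6),
\begin{equation}\label{riesz}
\iint J\cdot\nabla\vp=-\int\vp k\,dx\quad(\vp\in C_0^\infty(\ree)),\qquad
G\approx t\bk .
\end{equation}
Let $G^*$ and $k^*$ be the same objects with $\hat A$ and $\hat A^T$
interchanged. We recall that $G(x,\tau)\lesssim(\tau/t)^aG(x,t)$ for $\tau\le t$
and some $a>0$.

Write $F_1\sim F_2$ if $t\langle F_1-F_2\rangle/G\in CM(\reu)$. Then
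\begin{equation}\label{equiv}
F\sim0\iff\iint_{Q\times(0,\ell(Q))}\frac{|F|^2}{G}\lesssim k(Q)\quad
\text{for all cubes }Q .
\end{equation}
This is the familiar fact that the packing condition
$\sum_{Q\subset Q_0}\nu_Q|Q|\lesssim|Q_0|$ is unchanged when $dx$ is replaced by
an $A_\infty$ weight. Indeed, by the John-Nirenberg lemma, the condition says
that $\sum_{Q\subset Q_0}\nu_Q1_Q$ is large only on a small portion of $Q_0$.

\begin{lemma}\label{Lv}
The function $v=\partial_tG$ satisfies $v\approx G/t$, $t\nabla v\sim0$ and
$G/t\sim v$.
\end{lemma}

\begin{proof}
For $\tau>0$, $\zeta=(G-G(\cdot,\cdot+\tau))_+$ is a subsolution which vanishes
on the boundary. Let $X_R=(0,R)$. On $B(0,R)\cap\{t<\eps R\}$ we have
$\zeta\lesssim\eps^aG(X_R)$. On the rest of the half-ball,
$\zeta\le C_\eps(\tau/R)^aG(X_R)$ by interior H\"older continuity. So
$\sup_{B(0,R)}\zeta=o(G(X_R))$. By the boundary Harnack principle,
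$\zeta(Y)\le o(1)G(Y)$ for each $Y$, and so $\zeta=0$. Thus $v$ is a
non-negative solution of $\dv\hat A^T\nabla v=0$. For a small fixed $\eps$,
Harnack's inequality gives
\[
tv(x,t)\approx G(x,t)-G(x,\eps t)\approx G(x,t).
\]

Next fix $X=(x_0,1)$ and normalize so that $\bk(X)=\bk^*(X)=1$. Apply Lemma
\ref{Llog} to the operator $-\dv\hat A^T\nabla$, with $u=v$, $g=G^*$,
$V=\hat A\nabla G^*$ and $\vp=\psi\chi_s$. Then $E=0$ and $\dv V=0$. Integrating
by parts and using Caccioppoli's inequality, we obtain
\[
\iint G^*\vp^2|\nabla\log v|^2\lesssim
\sup_{0<t<10}\int_{|x-x_0|<10}(1+|\log\bk|)\,\bk^*\,dx .
\]
Since $k,k^*\in A_\infty$, $\log\bk(\cdot,t)$ is bounded in every
$L^{q'}(\{|x-x_0|<10\})$, and $\bk^*(\cdot,t)$ in some $L^q$ with $q>1$. So the
right side is bounded. Let $s\to0$ and rescale. This is the packing condition
for $t\nabla\log v$ relative to $k^*$, hence relative to $dx$. That is,
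$t\nabla v\sim0$.

Finally $G/t-v=-t^{-1}\int_0^t\tau\partial_\tau v\,d\tau$. Since $G$ increases in
$t$, the Cauchy-Schwarz inequality gives
\[
\frac{|G/t-v|^2}{G}\le\frac2t\int_0^t\frac{\tau^2|\partial_\tau v|^2}{G(x,\tau)}
\Big(\frac\tau t\Big)^{1/2}d\tau .
\]
Integrate in $t$ and $x$, and use \eqref{equiv}.
\end{proof}

\subsection{The effective normal drift}

The function $\bk$ solves $\partial_t\bk=\frac t2\Delta_x\bk$. By (K6) and
interior estimates for the heat equation, the function
$Y\mapsto\sup_{W_Y}t|\nabla\log\bk|$ is in $CM$. The field
\[
V_k:=\big(-\tfrac t2\nabla_x\bk,\ \bk\big)
\]
is divergence free. It satisfies the same identity \eqref{riesz} as $J$, and
$|V_k|\lesssim\bk$, $V_k\sim\bk e$.

For an $\mathbb R^n$-valued function $T$, put
$\curl T=(\partial_tT,-\dv_xT)$. This is always divergence free. We take
$T=\int_0^t(J'-V_k')\,d\tau$. Then
\begin{equation}\label{hodge}
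J=V_k+\curl T,\qquad \langle T\rangle\lesssim G .
\end{equation}
For the last component of the identity, test $J-V_k$ against the gradient of
$\int_t^\infty\zeta\,d\tau$, where $\zeta\in C_0^\infty(\reu)$. The bound follows
from Caccioppoli's inequality at the boundary for $J'$, and from
$|V'_k|\lesssim G/\tau$ and the decay of $G$ for $V_k'$.

Let $\bar v(Y)$ be a smooth average of $v$ over $B(Y,t/4)$, and define
\begin{equation}\label{theta}
\theta:=1-\Lambda\bar v/\bk .
\end{equation}
Then $\theta$ is bounded. By Lemma \ref{Lv} and Poincar\'e's inequality,
$\bar v\sim v$, and $\sup_{W_Y}t|\nabla\theta|$ is in $CM$.

Let $m$ be any bounded function such that $\sup_{W_Y}t|\nabla m|$ is in $CM$.
Since $J=A^T\nabla G+v\beta+\Lambda ve$, Lemma \ref{Lv} and \eqref{hodge} give
\begin{equation}\label{key}
A^T\nabla(mG)+mG\Bb\ \sim\ m(J-\Lambda ve)\ \sim\ m\theta V_k+\curl(mT).
\end{equation}

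\begin{proposition}\label{Ptheta}
The following are equivalent.
\begin{enumerate}
\item[(A)] $L$ satisfies {\rm(S)}.
\item[(B)] $L$ satisfies {\rm(H)}.
\item[(C)] There are $C,\alpha>0$ such that for each $X$, after a dilation making
$X=(x_0,1)$, there is a positive supersolution $u$ in $\reu$ with
\[
u\le Ct^\alpha,\qquad |\log u|\le C\log(10/t)\qquad\text{in }B(X,4)\cap\reu .
\]
\item[(D)] For some $\kappa>0$, $\{\theta<\kappa\}$ is a Carleson set.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{LH} shows that (A) implies (B). Given (B), the function
$u(Y)=\omega^Y(\{|x-x_0|>20\})$ satisfies (C), by \eqref{tail} and Harnack's
inequality.

\smallskip
\noindent{\bf (C) implies (D)}. Suppose that $\{\theta<\kappa\}$ is not a
Carleson set. By \eqref{key} with $m=1$,
\[
E_0:=A^T\nabla G+G\Bb-\theta V_k-\curl T\sim0 .
\]
Let $N$ be large and $s=2^{-N}$. Apply the remark after \eqref{fj} to
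\[
f=\sup_{W_Y}t\big(|\nabla\theta|+|\nabla\log\bk|\big)+t\langle E_0\rangle/G .
\]
We obtain a point $X$ with $\theta(X)<\kappa$ which has the following property.
After normalizing so that $X=(x_0,1)$ and $\bk(X)=1$, on
$\mathcal R=B(X,4)\cap\{t>s\}$ we have
\[
\tfrac12\le\bk\le2,\qquad|\theta-\theta(X)|\le1/N,\qquad
\iint_{\mathcal R}|E_0|^2/G\le1 .
\]
In particular $G\approx t$ on $\mathcal R$. In the rest of this argument the
constants do not depend on $N$ or $\kappa$.

Use Lemma \ref{Llog} with $u$ from (C), $g=G$, $V=\theta(X)V_k+\curl T$ and
$\vp=\psi\chi_s$. The error terms are bounded, so
\begin{equation}\label{contr}
c\iint t\vp^2|\nabla w|^2\le\theta(X)\,I+I'+C,
\end{equation}
where $I=\iint\vp^2V_k\cdot\nabla w$ and $I'=\iint\vp^2\curl T\cdot\nabla w$.

Since $\iint\curl(\vp^2T)\cdot\nabla w=0$, \eqref{hodge} and \eqref{bloch} give
\[
|I'|\lesssim\iint|T||\nabla\vp||\nabla w|\lesssim1 .
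\]
Since $\dv V_k=0$,
\[
I=-\iint w\chi_s^2\,V_k\cdot\nabla\psi^2-\iint w\psi^2\bk\,\partial_t\chi_s^2 .
\]
By (C), the first term is $O(1)$, and $-w\approx N$ where $s\le t\le2s$. So
$0\le I\lesssim N$ when $N$ is large.

On the other hand, for a.e.\ $x$ with $|x-x_0|<1$,
\[
\int_{2s}^1t|\partial_tw|^2\,dt\ge\frac{|w(x,1)-w(x,2s)|^2}{\log(1/2s)}\gtrsim N .
\]
Thus \eqref{contr} gives $cN\le C\kappa N+C$. If $\kappa$ is small, this is false
for large $N$.

\smallskip
\noindent{\bf (D) implies (A)}. Take $m=1/\max(\theta,\kappa)\approx1$. Then
$m\theta=1$ off a Carleson set. Put $g_\infty=mG$ and $V_\infty=V_k+\curl(mT)$.
By \eqref{key} and \eqref{hodge},
\[
A^T\nabla g_\infty+g_\infty\Bb\sim V_\infty,\qquad \dv V_\infty=0,\qquad
\langle V_\infty\rangle\lesssim\bk .
\]
Fix $X=(x_0,1)$, normalize so that $\bk(X)=1$, and let $g=\psi^2g_\infty$ and
$V=\psi^2V_\infty$. We verify the hypotheses of Proposition \ref{Psuff}.
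Condition (1) follows from \eqref{equiv} and $\iint G|\nabla\psi|^2\lesssim1$.
Condition (2) follows from the reverse H\"older inequality for $k$.

For (3), note that $\rho=-V_\infty\cdot\nabla\psi^2$. We have
\[
\Big|\iint\chi_s\curl(mT)\cdot\nabla\psi^2\Big|
\lesssim\frac1s\iint_{B(X,4)\cap\{s<t<2s\}}|T|\lesssim s .
\]
Hence $a=\iint\rho=\int\psi^2k\,dx\approx1$. Let $u$ be as in (3), and put
$w=\log u$ and $w_0=\fint_{W_X}w$. By \eqref{bloch} and Poincar\'e's inequality
along a chain of Whitney balls, $\langle w-w_0\rangle\lesssim\log(10/t)$ in
$B(X,4)$. Therefore
\[
\iint\rho w\le aw_0+C\iint_{B(X,8)\cap\reu}\bk\,\log(20/t)
\le a\log\fint_{W_X}u+C .
\]
Proposition \ref{Psuff} now gives (S).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (1) is the implication from (B) to (A), together with Lemma \ref{LS}. In
part (2) we may take $\Lambda=0$. Then $\theta\equiv1$, and (D) holds.

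For (3), put $d=Ae\cdot e$. Suppose that $\essinf(d+\beta\cdot e)\le0$. Choose
Lebesgue points $x_j$ of $(A,\beta)$ at which $d+\beta\cdot e<1/j$, and along
which $A(x_j)$ and $\beta(x_j)$ converge. If $r_j$ is small enough, the points
$X_j=(x_j,r_j)$ satisfy the hypotheses of Lemma \ref{Lblow}, with
$\nabla\ell=e$, but not its conclusion. So (H) fails.

Conversely, suppose that $Ae=de$ and $\essinf(d+\beta\cdot e)>0$. For small
$\alpha>0$,
\[
Lt^\alpha=\alpha t^{\alpha-2}\big((1-\alpha)d+\beta\cdot e\big)\ge0 .
\]
So (C) holds with $u=t^\alpha$, and (H) follows.
\end{proof}

\end{document}
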